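\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\DeclareMathOperator\dist{dist}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\W}{\mathcal{W}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{mythm}{Theorem}

\begin{document}
\title[A short proof of strong asymptotics]
{A short proof of the strong asymptotics for Bergman polynomials over domains with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the interior of a Jordan curve $\Gamma$, and let
$p_n(z)=\lambda_nz^n+\cdots$ be the polynomials orthonormal for area measure on $G$.
Stylianopoulos proved that Carleman's asymptotic formulas for $\lambda_n$ and $p_n$
persist when $\Gamma$ is piecewise analytic without cusps. We give a short proof of
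this result, with the same error bounds. An explicit reflection near each boundary
point extends the powers of the exterior conformal map into $G$, with
$\dbar$-derivatives that stay bounded in $L^2$. Green's formula and Bessel's inequality
then control all the Laurent coefficients of $p_n$ in the conformal variable.
Corner expansions of the conformal map, quasiconformal theory and the Grunsky operator
are not needed for this. The argument also covers piecewise $C^{1,s}$ curves without
cusps, for $s>1/2$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $\Gamma$ be a Jordan curve in $\mathbb{C}$, with interior $G$ and exterior
$\Omega:=\overline{\mathbb{C}}\setminus\overline{G}$. With $dA$ denoting area, put
$$
\langle f,g\rangle_G:=\int_G f\,\overline{g}\,dA,\qquad
\|f\|_{L^2(G)}:=\langle f,f\rangle_G^{1/2}.
$$
Orthonormalizing $1,z,z^2,\ldots$ in this inner product produces the
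\emph{Bergman polynomials}
$$
p_n(z)=\lambda_nz^n+\cdots,\qquad \lambda_n>0,\quad n=0,1,2,\ldots.
$$
Their growth is governed by the conformal map $\Phi$ of $\Omega$ onto
$\Delta:=\{w\in\overline{\mathbb{C}}:|w|>1\}$ and by its inverse $\Psi$, which we
normalize at infinity by
$$
\Phi(z)=\gamma z+O(1),\qquad
\Psi(w)=bw+b_0+\frac{b_1}{w}+\frac{b_2}{w^2}+\cdots,\qquad b=\frac1\gamma>0.
$$
By Carath\'eodory's theorem, both maps extend to homeomorphisms of the closed domains.
Define the errors $\alpha_n$ and $A_n(z)$ by
\begin{gather}
\frac{n+1}{\pi}\,\frac{\gamma^{2(n+1)}}{\lambda_n^2}=1-\alpha_n,\label{eq:alpha}\\
p_n(z)=\sqrt{\frac{n+1}{\pi}}\,\Phi^n(z)\Phi'(z)\{1+A_n(z)\},\qquad z\in\Omega.
\label{eq:A}
\end{gather}

An analytic arc is the image of a closed interval under a map that is conformal in a
neighbourhood of the interval. We call $\Gamma$ \emph{piecewise analytic without cusps}
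if it is made of finitely many such arcs and all its angles lie strictly between $0$
and $2\pi$. The aim of this paper is a simple proof of the following three theorems of
Stylianopoulos \cite[Theorems 1.1--1.3]{St13}.

\begin{theorem}\label{thm:lambda}
If $\Gamma$ is piecewise analytic without cusps, then
$$
0\le\alpha_n\le\frac{c_1(\Gamma)}{n},\qquad n\ge1.
$$
\end{theorem}

\begin{theorem}\label{thm:pn}
For the same curves,
$$
|A_n(z)|\le\frac{c_2(\Gamma)}{\dist(z,\Gamma)\,|\Phi'(z)|}\,\frac1{\sqrt n}
+\frac{c_3(\Gamma)}{n},\qquad z\in\Omega,\quad n\ge1.
$$
\end{theorem}

The third theorem concerns \emph{quasiconformal} curves. Such a curve admits, for some
$K\ge1$, a $K$-quasiconformal reflection: a homeomorphism $y$ of the sphere that fixes
each point of $\Gamma$, interchanges $G$ and $\Omega$, and for which $\overline{y}$ is
$K$-quasiconformal. Put $k:=(K-1)/(K+1)$, and let $A(G)$ be the area of $G$.

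\begin{theorem}\label{thm:lower}
If $\Gamma$ is quasiconformal, then
$$
\alpha_n\ge\frac{\pi(1-k^2)}{A(G)}\,(n+1)\,|b_{n+1}|^2,\qquad n\ge1.
$$
\end{theorem}

In \cite{St13} the curve in Theorem~\ref{thm:lower} is also assumed to be rectifiable.
We shall not need that assumption.

Formulas \eqref{eq:alpha} and \eqref{eq:A} were first studied for curves without
corners, where the errors are smaller.

\begin{mythm}[Carleman \cite{Ca23}]
If $\Gamma$ is analytic, then $\alpha_n$ and $\sup_\Omega|A_n|$ tend to zero
geometrically.
\end{mythm}

\begin{mythm}[Suetin \cite{Su74}]
If $\Gamma$ is of class $C^{p+1,s}$, where $0<s<1$ and $p+s>1/2$, then
$\alpha_n=O(n^{-2(p+s)})$ and $\sup_\Omega|A_n|=O(n^{-(p+s)}\log n)$.
\end{mythm}

Weighted versions for smooth curves have recently been given by H\"ubner \cite{Hu26}.
For curves with corners, an example of Mi\~na-D\'{\i}az \cite{MD15} shows that the order
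$1/n$ in Theorem~\ref{thm:lambda} cannot be improved.

The proof of Theorems~\ref{thm:lambda} and~\ref{thm:pn} in \cite{St13} compares $p_n$
with the derivative of the Faber polynomial $F_{n+1}$, and has three parts.
\begin{enumerate}
\item[(a)] The Dirichlet integral of $F_{n+1}-\Phi^{n+1}$ over $\Omega$ is shown to be
bounded. This uses Lehman's expansion of $\Phi$ at a corner \cite{Le57}, a deformed
Cauchy integral, an $n$-dependent partition of $\Omega$, and an integral estimate that
splits into cases according to the angle.
\item[(b)] The $L^2(G)$ distance from $F'_{n+1}$ to a multiple of $p_n$ is estimated in
terms of that Dirichlet integral, by means of a quasiconformal reflection.
\item[(c)] Pointwise bounds are obtained from a growth lemma for polynomials and a
further estimate of the Cauchy integral.
\end{enumerate}
Beckermann and Stylianopoulos \cite{BS18} shortened (b), using the theorem that the
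Grunsky operator of a quasiconformal curve has norm less than one. They also proved
that $A_n=O(1/n)$ on compact subsets of $\Omega$. For (a) they rely on \cite{St13}, and
the later work of Mi\~na-D\'{\i}az and Wennman \cite{MW24} also builds on the estimates of
that paper. By a finer analysis at the corners, Johansson and Viklund \cite{JV23} found
the asymptotics of the individual Grunsky coefficients.

The proof given here dispenses with (a), (b) and (c). It rests on one fact: the
boundary function $\Phi^m|_\Gamma$ has an extension $u_m$ to $G$ such that
$\|\dbar u_m\|_{L^2(G)}$ is bounded independently of $m\ge1$. By Green's formula, the
Laurent coefficients of $(p_n\circ\Psi)\Psi'$ are, up to conjugation and a constant
factor, the Fourier coefficients of the functions $\partial u_m$ in the system $\{p_n\}$.
For each $m$, a single one of these coefficients exhausts Bessel's inequality up to a
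bounded amount, so all the others are bounded. Both theorems follow, the second by
summing a geometric series. To construct $u_m$ we need just one property of $\Phi$ at a
corner, namely that it preserves nontangential approach.

Several ingredients have a history. The use of a reflection inside Green's formula goes
back to Belyi \cite{Be77}, and the function $\Phi^{-m}\circ y$, for a general
quasiconformal reflection $y$, occurs in the proof of \cite[Lemma~3.1]{St13}.
Extensions with small $\dbar$-derivative are the theme of Dyn'kin's work \cite{Dy93}.
The coefficients that we estimate appear, for positive $m$ and in other normalizations,
in \cite{BS18} and \cite{MW24}, and our inequality \eqref{eq:bessel} is a counterpart of
the row estimates in \cite[\S2]{BS18}. The contribution of this paper is to choose a
reflection that is anticonformal outside a nontangential sector, and to apply Bessel's
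inequality directly to the resulting extensions.

Section~\ref{sec:prelim} collects the preliminary results, and
Section~\ref{sec:coef} contains the Bessel argument. Two proofs are deferred to
Sections~\ref{sec:qc} and~\ref{sec:pa}; the former is needed only for
Theorem~\ref{thm:lower}. The main theorems are deduced in Section~\ref{sec:main}.
Section~\ref{sec:appl}, on which nothing else depends, recovers the rate of \cite{BS18}
and removes the analyticity of the arcs.

\section{Preliminary results}\label{sec:prelim}

We write $\mathbb{D}$ for the unit disk, $\mathbb{T}$ for the unit circle, and
$L_R:=\{z:|\Phi(z)|=R\}$ for $R>1$. Closed curves are oriented counterclockwise. Also,
$\partial:=\partial/\partial z$ and $\dbar:=\partial/\partial\overline{z}$.

The first lemma is Carleman's area argument, with one more term retained. It can also
be read off from the Grunsky matrix identities of \cite{BS18}.

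\begin{lemma}\label{lem:area}
For every Jordan curve and every $n\ge0$,
$$
\alpha_n\ge(n+1)\,\frac{|b_{n+1}|^2}{b^2}\ge0.
$$
\end{lemma}

\begin{proof}
Let $F$ be the polynomial part of $\Phi^{n+1}$ at infinity, so that
$F(\Psi(w))=w^{n+1}+\sum_{j\ge1}e_jw^{-j}$. Green's formula in the interior of $L_R$
gives
$$
\|F'\|_{L^2(G)}^2\le\frac1{2i}\int_{L_R}\overline{F}\,dF
=\pi(n+1)R^{2n+2}-\pi\sum_{j\ge1}j|e_j|^2R^{-2j}.
$$
Since $F'$ has leading coefficient $(n+1)\gamma^{n+1}$, we also have
$$
\|F'\|_{L^2(G)}^2\ge|\langle F',p_n\rangle_G|^2
=\frac{(n+1)^2\gamma^{2n+2}}{\lambda_n^2}=\pi(n+1)(1-\alpha_n).
$$
Letting $R\to1$, we obtain $(n+1)\alpha_n\ge|e_1|^2$. Finally, $(F\circ\Psi)\Psi'$ has a
primitive in $1<|w|<\infty$. Hence its coefficient of $w^{-1}$, which is
$be_1-(n+1)b_{n+1}$, vanishes.
\end{proof}

\subsection{Results for Lipschitz boundary}
Let $D$ be a Jordan domain with Lipschitz boundary, for instance one bounded by a
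piecewise $C^1$ curve without cusps. Put $\W(D):=C(\overline{D})\cap W^{1,2}(D)$. We use
Green's formula in the following form: if $f,g\in\W(D)$ and $f$ has bounded variation
on $\partial D$, then
\begin{equation}\label{eq:green}
\langle\partial f,\partial g\rangle_D-\langle\dbar f,\dbar g\rangle_D
=\frac1{2i}\int_{\partial D}\overline{g}\,df.
\end{equation}
For $f$ and $g$ smooth on $\overline{D}$, this is Stokes' theorem for $\overline{g}\,df$.
Every member of $\W(D)$ is a limit of such functions, both uniformly and in $W^{1,2}$,
by the usual procedure of localizing, translating and mollifying \cite[\S4.2]{EG92}.
To obtain \eqref{eq:green} in general, first keep $g$ smooth, write the integral as
$-\int f\,d\overline{g}$, and approximate $f$. Then integrate back by parts and
approximate $g$.

\subsection{Results for quasiconformal boundary}
The next inequality is a known consequence of the area theorem of K\"uhnau and Lehto
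for maps with a quasiconformal extension; cf.\ \cite[\S9.4]{Po75}. A direct proof is
given in Section~\ref{sec:qc}.

\begin{lemma}\label{lem:qc}
If $\Gamma$ is quasiconformal, then $A(G)\ge\pi(1-k^2)b^2$.
\end{lemma}

\subsection{Results for piecewise analytic boundary}
The corners are dealt with entirely by the following statement, proved in
Section~\ref{sec:pa}.

\begin{theorem}\label{thm:ext}
Let $\Gamma$ be piecewise analytic without cusps. There are a constant $M=M(\Gamma)$ and
functions $u_m\in\W(G)$, $m\ge1$, such that
\begin{equation}\label{eq:ext}
u_m=\Phi^m\ \text{ on }\Gamma\qquad\text{and}\qquad
\|\dbar u_m\|_{L^2(G)}^2\le\pi M.
\end{equation}
\end{theorem}

\section{A coefficient lemma}\label{sec:coef}

Define $a_{n,m}$, for $n\ge0$ and $m\in\mathbb{Z}$, by the Laurent expansion
\begin{equation}\label{eq:laurent}
\sqrt\pi\,p_n(\Psi(w))\Psi'(w)=\sum_{m\in\mathbb{Z}}a_{n,m}w^{m-1},\qquad 1<|w|<\infty.
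\end{equation}
Thus $a_{n,m}=0$ for $m>n+1$, and
\begin{equation}\label{eq:lead}
a_{n,n+1}=\frac{\sqrt\pi\,\lambda_n}{\gamma^{n+1}}=\sqrt{\frac{n+1}{1-\alpha_n}}.
\end{equation}

\begin{lemma}\label{lem:coef}
Suppose that $G$ has Lipschitz boundary and that $u_m\in\W(G)$, $m\ge1$, satisfy
\eqref{eq:ext}. Then, for every $n\ge0$,
$$
n+1\le a_{n,n+1}^2\le n+1+M\qquad\text{and}\qquad
|a_{n,m}|^2\le M\quad\text{for all }m\le n.
$$
\end{lemma}

\begin{proof}
Put $u_0:=1$ and $u_{-m}:=\overline{u_m}$. Since $|\Phi|=1$ on $\Gamma$, we have
$\overline{u_m}=\Phi^{-m}$ there, for every $m\in\mathbb{Z}$. Write $a_{n,m}$ as an
integral over $L_R$, move the contour to $\Gamma$ by Cauchy's theorem, and apply
\eqref{eq:green} with $f$ a primitive of $p_n$ and $g=u_m$. This gives
\begin{equation}\label{eq:fourier}
\sqrt\pi\,a_{n,m}=\frac1{2i}\int_\Gamma p_n\Phi^{-m}\,dz
=\langle p_n,\partial u_m\rangle_G.
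\end{equation}
Next, $\Phi$ has bounded variation on $\Gamma$, being a homeomorphism onto $\mathbb{T}$.
So \eqref{eq:green} also gives
\begin{equation}\label{eq:gram}
\langle\partial u_l,\partial u_m\rangle_G-\langle\dbar u_l,\dbar u_m\rangle_G
=\frac1{2i}\int_{\mathbb{T}}w^{-m}\,d(w^l)=\pi m\,\delta_{l,m}.
\end{equation}
Hence $\|\partial u_m\|_{L^2(G)}^2\le\pi(m+M)$ for $m\ge1$. For $m\le0$ we have
$|\partial u_m|=|\dbar u_{-m}|$, so that $\|\partial u_m\|_{L^2(G)}^2\le\pi M$. By
\eqref{eq:fourier} and Bessel's inequality,
\begin{equation}\label{eq:bessel}
\sum_{n=0}^\infty|a_{n,m}|^2\le\max\{m,0\}+M,\qquad m\in\mathbb{Z}.
\end{equation}
This settles the case $m\le0$. If $m\ge1$, the term with $n=m-1$ is at least $m$, by
\eqref{eq:lead} and Lemma~\ref{lem:area}. That term therefore lies between $m$ and
$m+M$, and each of the others is at most $M$.
\end{proof}

\section{Proof for quasiconformal boundary}\label{sec:qc}

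\begin{proof}[Proof of Lemma~\ref{lem:qc}]
The function $Y(w):=y(\Psi(1/\overline{w}))$ maps $\mathbb{D}$ $K$-quasiconformally onto
$G$. It is continuous on $\overline{\mathbb{D}}$ and equals $\Psi$ on $\mathbb{T}$. Since
$|\dbar Y|\le k|\partial Y|$ almost everywhere,
$$
(1-k^2)\|\partial Y\|_{L^2(\mathbb{D})}^2
\le\int_{\mathbb{D}}\bigl(|\partial Y|^2-|\dbar Y|^2\bigr)\,dA\le A(G).
$$
In particular $Y\in\W(\mathbb{D})$. By \eqref{eq:green} and the Cauchy--Schwarz
inequality,
$$
\pi b=\frac1{2i}\int_{\mathbb{T}}\overline{\Psi(w)}\,dw
=\langle1,\partial Y\rangle_{\mathbb{D}}\le\sqrt\pi\,\|\partial Y\|_{L^2(\mathbb{D})}.
$$
The two inequalities together prove the lemma.
\end{proof}

\section{Proofs for piecewise analytic boundary}\label{sec:pa}

We first work near a single point of $\Gamma$, which may or may not be a corner. After a
translation, this point is $0$. Put $w_0:=\Phi(0)$. Two analytic arcs
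$\Gamma_1,\Gamma_2\subset\Gamma$ issue from $0$, in directions $t_1,t_2\in\mathbb{T}$, and
$t_1\ne t_2$ because there is no cusp. Near $0$, $|z|$ increases strictly along each of
these arcs. Hence $\Gamma$ cuts every small disk $B$ centred at $0$ into exactly two
connected pieces, $G\cap B$ and $\Omega\cap B$.

The following lemma is a classical result of Lindel\"of; see \cite[Ch.~3]{Po92}. We
include its proof.

\begin{lemma}\label{lem:lind}
Let $E\subset\Omega$ be a bounded set on which $\zeta/|\zeta|$ stays at a positive
distance from $t_1$ and $t_2$. Then, for some $C$, the map $\Phi$ sends all points of $E$
sufficiently close to $0$ into
\begin{equation}\label{eq:stolz}
S:=\{w\in\mathbb{C}:|w|>1,\ |w-w_0|\le C(|w|-1)\}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $H_1(w):=\arg(\Psi(w)/w)$ and $H_2(w):=\arg(1-w_0/w)$, chosen to vanish at
infinity, are harmonic in $\Delta$ and continuous on
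$\overline{\Delta}\setminus\{w_0\}$. Both are bounded; for $H_1$ this is because $G$
contains an open segment ending at $0$. Both have one-sided limits at $w_0$ along
$\mathbb{T}$. Those of $H_1$ are arguments of $t_1/w_0$ and $t_2/w_0$, and those of $H_2$
are $\pm\pi/2$. Choose $\omega\in\mathbb{R}$ so that the two limits of $H_1-\omega H_2$
agree. This bounded harmonic function is then the Poisson integral of a continuous
function, so it has a limit as $w\to w_0$ in $\overline{\Delta}$.

If the lemma failed, there would be $\zeta_\nu\to0$ in $E$ such that
$w_\nu:=\Phi(\zeta_\nu)$ tends to $w_0$ tangentially to $\mathbb{T}$. Along a
subsequence, $H_2(w_\nu)$ tends to $\pi/2$ or to $-\pi/2$, and so $H_1(w_\nu)$ tends to
the corresponding one-sided limit of $H_1$. Thus $\zeta_\nu/|\zeta_\nu|$ tends to $t_1$ or
to $t_2$, contrary to the hypothesis.
\end{proof}

We now join the Schwarz reflections in the two arcs into a single map.

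\begin{lemma}\label{lem:refl}
There are an open disk $B$ centred at $0$, a bi-Lipschitz map $\rho:B\to\mathbb{C}$ of
class $C^1$ off $0$, and a Borel set $V\subset G\cap B$, such that:
\begin{enumerate}
\item[\textup{(i)}] $\rho(z)=z$ on $\Gamma\cap B$, and $\rho(G\cap B)\subset\Omega$;
\item[\textup{(ii)}] $\partial\rho=0$ on $(G\cap B)\setminus V$;
\item[\textup{(iii)}] $\Phi(\rho(V))$ lies in a set $S$ of the form \eqref{eq:stolz}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_j$ be the Schwarz reflection in $\Gamma_j$. It is anticonformal in a full
neighbourhood of $0$, fixes the points of $\Gamma_j$, interchanges the two sides of
$\Gamma_j$, and satisfies $\sigma_j(z)=t_j^2\overline{z}+O(|z|^2)$.

The points $t_1,t_2$ cut $\mathbb{T}$ into two arcs. Let $h$ be a smooth diffeomorphism
of $\mathbb{T}$ that interchanges these arcs, fixes $t_1$ and $t_2$, and has unit speed
near these two points. Then $h(\xi)=t_j^2\overline{\xi}$ on a small open arc
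$I_j\ni t_j$, and we take $I_1,I_2$ with disjoint closures. Choose smooth functions
$\eta_j$ on $\mathbb{T}$, equal to $1$ on $I_j$ and to $0$ on $I_{3-j}$. Set $\rho(0):=0$
and
\begin{equation}\label{eq:rho}
\rho(z):=|z|\,h\Bigl(\frac z{|z|}\Bigr)
+\sum_{j=1}^2\eta_j\Bigl(\frac z{|z|}\Bigr)\bigl(\sigma_j(z)-t_j^2\overline{z}\bigr).
\end{equation}
The first term is a bi-Lipschitz map of the plane, since it and its inverse are
positively homogeneous of degree one and smooth off $0$. The sum is $O(|z|^2)$ and its
gradient is $O(|z|)$. Therefore $\rho$ is bi-Lipschitz on a small disk $B_0$ centred
at $0$. By construction,
\begin{equation}\label{eq:sector}
\rho(z)=\sigma_j(z)\qquad\text{whenever }z/|z|\in I_j.
\end{equation}
In particular, if $B_0$ is small enough, $\rho$ fixes every point of $\Gamma\cap B_0$.

Take a concentric disk $B\subset B_0$ with $\rho(B)\subset B_0$. The set $\rho(G\cap B)$
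is connected. It misses $\Gamma$ because $\rho$ is injective on $B_0$, and it meets
$\Omega$ because $\sigma_1$ interchanges the sides of $\Gamma_1$. This proves (i).

Let $V:=\{z\in G\cap B:z/|z|\notin I_1\cup I_2\}$. Then (ii) follows from
\eqref{eq:sector}. The compact set $h(\mathbb{T}\setminus(I_1\cup I_2))$ contains neither
$t_1$ nor $t_2$, and $\rho(z)/|z|-h(z/|z|)\to0$ as $z\to0$. So, for small $B$,
Lemma~\ref{lem:lind} applies to $E=\rho(V)$. Shrinking $B$ once more gives (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}}
Below, $c$ stands for constants independent of $m$. With $B$, $\rho$, $V$ and $S$ as in
Lemma~\ref{lem:refl}, put
$$
v_m:=\overline{\Phi^{-m}\circ\rho}\qquad\text{on }\overline{G}\cap B.
$$
This function is continuous, satisfies $|v_m|\le1$, and equals $\Phi^m$ on
$\Gamma\cap B$. In $G\cap B$ the chain rule gives
\begin{equation}\label{eq:chain}
|\nabla v_m|\le c\,|(\Phi^{-m})'\circ\rho|,\qquad
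|\dbar v_m|=|(\Phi^{-m})'\circ\rho|\,|\partial\rho|.
\end{equation}
Since $\rho$ is bi-Lipschitz, the substitution $w=\Phi(\rho(z))$ yields
$$
\int_{G\cap B}|\nabla v_m|^2\,dA\le c\,m^2\int_\Delta|w|^{-2m-2}\,dA(w)<\infty.
$$
The circle $|w|=r$ meets $S$ inside a disk of radius $C(r-1)$, hence in an arc of length
at most $2\pi C(r-1)$. By (iii), the same substitution therefore yields
\begin{equation}\label{eq:key}
\begin{split}
\int_V|\dbar v_m|^2\,dA&\le c\,m^2\int_S|w|^{-2m-2}\,dA(w)\\
&\le c\,m^2\int_1^\infty(r-1)\,r^{-2m-2}\,dr=\frac{c\,m^2}{2m(2m+1)}\le c.
\end{split}
\end{equation}
By (ii), $\dbar v_m=0$ on the rest of $G\cap B$.

Now cover $\Gamma$ by finitely many such disks $B_1,\ldots,B_N$, with corresponding
functions $v_{m,1},\ldots,v_{m,N}$. Fix smooth functions $\chi_j$, compactly supported
in $B_j$, whose sum is $1$ on $\Gamma$. Then $u_m:=\sum_j\chi_jv_{m,j}$ belongs to
$\W(G)$ and equals $\Phi^m$ on $\Gamma$. Moreover,
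$$
|\dbar u_m|\le\sum_{j=1}^N\bigl(|\dbar\chi_j|+|\chi_j|\,|\dbar v_{m,j}|\bigr),
$$
and the right-hand side is bounded in $L^2(G)$ uniformly in $m$.
\qed

\section{Proof of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
By Theorem~\ref{thm:ext}, Lemma~\ref{lem:coef} applies. Together with \eqref{eq:lead} it
gives
\[
0\le\alpha_n=1-\frac{n+1}{a_{n,n+1}^2}\le\frac{M}{n+1+M}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pn}]
Comparing \eqref{eq:A} with \eqref{eq:laurent}, we find
\begin{equation}\label{eq:Aseries}
A_n(z)=\Bigl(\frac{a_{n,n+1}}{\sqrt{n+1}}-1\Bigr)
+\frac1{\sqrt{n+1}}\sum_{j=1}^\infty\frac{a_{n,n+1-j}}{\Phi^j(z)}.
\end{equation}
By Lemma~\ref{lem:coef} and the inequality $\sqrt{1+x}\le1+x/2$,
$$
|A_n(z)|\le\frac{M}{2(n+1)}+\sqrt{\frac{M}{n+1}}\;\frac1{|\Phi(z)|-1}.
$$
At $z=\infty$ the last term vanishes. For finite $z$, apply Koebe's one-quarter theorem
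to $\Phi$ in the disk of radius $\dist(z,\Gamma)$ about $z$. The image of this disk lies
in $\Delta$, so $\dist(z,\Gamma)|\Phi'(z)|\le4(|\Phi(z)|-1)$. The theorem follows, with
$c_2=4\sqrt M$ and $c_3=M/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Insert the bound $1/b^2\ge\pi(1-k^2)/A(G)$ of Lemma~\ref{lem:qc} into
Lemma~\ref{lem:area}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The rate away from the boundary}
So far, \eqref{eq:gram} has been used only with $l=m$. The case $l\ne m$ gives the
estimate $A_n=O(1/n)$ on compact subsets of $\Omega$, which is due to Beckermann and
Stylianopoulos \cite[Theorem~1.1]{BS18}.

\begin{corollary}\label{cor:rate}
If $\Gamma$ is piecewise analytic without cusps, then for $z\in\Omega$ and $n\ge1$,
$$
|A_n(z)|\le\frac{M}{2(n+1)}+\frac1{|\Phi(z)|-1}
\left(\frac{2M}{n+1}+\sqrt{\frac M{n+1}}\;\frac1{|\Phi(z)|^{n}}\right).
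$$
\end{corollary}

\begin{proof}
For $m\ge1$ put $r_m:=\partial u_m-\sqrt\pi\,a_{m-1,m}\,p_{m-1}$. By \eqref{eq:fourier},
$r_m$ is orthogonal to $p_0,\ldots,p_{m-1}$, and
$$
\|r_m\|_{L^2(G)}^2=\|\partial u_m\|_{L^2(G)}^2-\pi a_{m-1,m}^2\le\pi M.
$$
For $1\le m\le n$, \eqref{eq:gram} and \eqref{eq:fourier} now give
$$
\langle\dbar u_{n+1},\dbar u_m\rangle_G=\langle\partial u_{n+1},\partial u_m\rangle_G
=\pi a_{n,n+1}a_{n,m}+\langle r_{n+1},r_m\rangle_G.
$$
Hence $|a_{n,m}|\le2M/\sqrt{n+1}$. Use this bound in \eqref{eq:Aseries} for $j\le n$, and
Lemma~\ref{lem:coef} for $j>n$.
\end{proof}

\subsection{Piecewise smooth boundary}
Say that $\Gamma$ is \emph{piecewise $C^{1,s}$} if it is made of finitely many closed
arcs whose arclength parametrizations have H\"older continuous derivatives of exponent
$s$. The restriction on $s$ below is the same as in Suetin's theorem with $p=0$.

\begin{theorem}\label{thm:smooth}
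Theorems~\ref{thm:lambda} and~\ref{thm:pn} and Corollary~\ref{cor:rate} remain true if
$\Gamma$ is piecewise $C^{1,s}$ without cusps, where $1/2<s\le1$.
\end{theorem}

\begin{proof}
It suffices to establish \eqref{eq:ext}. In Section~\ref{sec:pa}, analyticity served
only to provide the maps $\sigma_j$. To replace them, let $g$ parametrize $\Gamma_j$ by
arclength from $0$, and continue it by $g(x):=t_jx$ for $x<0$. In the manner of Beurling
and Ahlfors \cite{BA56}, put
$$
T(x+i\tau):=g(x)+i\bigl(g(x+\tau)-g(x)\bigr).
$$
At a real point $x$, the differential of $T$ is multiplication by $g'(x)$. So $T$ is a
$C^{1,s}$ diffeomorphism near $0$, and so is
$\sigma_j(z):=T\bigl(\overline{T^{-1}(z)}\bigr)$. This map fixes the points of $\Gamma_j$
and interchanges its sides. Its differential at $0$ is $z\mapsto t_j^2\overline{z}$, and
$\partial\sigma_j=0$ on $\Gamma_j$. The sum in \eqref{eq:rho} is now $O(|z|^{1+s})$, with
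gradient $O(|z|^s)$. Consequently, all of Lemma~\ref{lem:refl} except (ii) holds as
before, and so does \eqref{eq:key}.

It remains to bound $\dbar v_m$ on $(G\cap B)\setminus V$. Write $d(z):=\dist(z,\Gamma)$,
take $B$ small, and let $z\in G\cap B$ with $z/|z|\in I_j$. The distance from $z$ to
$\Gamma\setminus\Gamma_j$ is at least a fixed multiple of $|z|$, and
$|z|\ge\dist(z,\Gamma_j)$. Hence
$$
|\partial\rho(z)|=|\partial\sigma_j(z)|\le c\,\dist(z,\Gamma_j)^s\le c\,d(z)^s.
$$
Also $d(z)\le c\,d(\rho(z))$, because $\rho$ is bi-Lipschitz on $B_0$ and fixes the
points of $\Gamma\cap B_0$. Since $|\Phi^{-m}|\le1$ in $\Omega$, Cauchy's estimate gives
$|(\Phi^{-m})'|\le1/d$ there. By \eqref{eq:chain}, therefore,
$|\dbar v_m(z)|\le c\,d(z)^{s-1}$. This bound does not depend on $m$. It is square
integrable over $G$ because $2s-2>-1$ and the set $\{z\in G:d(z)<t\}$ has area $O(t)$.
The partition of unity now yields \eqref{eq:ext} as before.
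\end{proof}

\end{document}
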